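# The exact sparsity threshold for testing general hypotheses in high-dimensional regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Javanmard and Lee showed that an arbitrary hypothesis about an $s$-sparse regression vector can be tested at the parametric rate when $s=o(\sqrt n/\log p)$. We replace this condition by $s=o(\sqrt n/\log(ep/n))$, using a polynomial-time test. The design covariance is unknown and unstructured. For every $p\ge n$, we prove that oracle power is attainable if and only if $s\log(ep/n)=o(\sqrt n)$. The parametric rate is attainable if and only if $s\log(ep/n)=O(\sqrt n)$. In particular, the threshold for $p\asymp n$ is $\sqrt n$, with no logarithm.

## 1. Setting and previous results

We observe
$$y=X\theta+w,\qquad X\in\mathbb R^{n\times p},\quad p\ge n\ge3,$$
where $w\sim N(0,\sigma^2I)$ is independent of $X$. Fix $\Lambda>1$ and $\kappa\ge1$. The rows $x_i$ of $X$ are i.i.d. and centered, with covariance $\Sigma$, and
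$$\Lambda^{-1}I\preceq\Sigma\preceq\Lambda I,\qquad \|\Sigma^{-1/2}x_i\|_{\psi_2}\le\kappa .$$
For an integer $s\ge1$, let $\mathcal M(s)$ be the set of all such laws with $\|\theta\|_0\le s$ and $\sigma>0$. Both $\Sigma$ and $\sigma$ are unknown. Given a nonempty set $\Omega_0\subset\mathbb R^p$, we test $\theta\in\Omega_0$ at level $\alpha\in(0,1)$.

Write
$$L=\log(ep/n),$$
and note that $\log p\le L\log n$. Unmarked norms are Euclidean or operator norms. We write $\Phi$ for the standard normal distribution function and $z_a=\Phi^{-1}(1-a)$. Unless stated otherwise, constants $c,C$ depend only on $\Lambda,\kappa$.

The best previous results known to us are as follows.

- **General hypotheses.** Javanmard and Lee [1, Theorems 3.3 and 3.4] obtain asymptotic level $\alpha$ and power at distance $n^{-1/2}$ when $s=o(\sqrt n/\log p)$. Distance is measured along a fixed number of orthonormal directions, independent of the data, with $\|u_i\|_1\le c\sqrt{n/\log p}$. The last restriction can be removed by the method of Cai, Cai and Guo [2]. The test of Zhu and Bradic [3] requires stronger sparsity.
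- **Weaker sparsity.** Javanmard and Montanari [4] and Bellec and Zhang [5] allow larger $s$ when $\Sigma$ is known or its inverse is suitably sparse. Without such structure, Shinkyu and Sueishi [6] reach $s=o(\sqrt{n/\log p})$. They treat one coordinate, verify their conditions for Gaussian designs with $p=O(n)$, and allow the variance to exceed the efficient value.
- **Lower bounds.** Cai and Guo [7] established the minimax rate $n^{-1/2}+s\log p/n$ for one coordinate when $s\le p^\gamma$ with $\gamma<1/2$. The recent theory of Xie and Huang [8] for general linear functionals retains this restriction. It excludes the critical sparsities when $p=n^{1+o(1)}$. For $p\asymp n$ and $\liminf p/n>1$, Lu [9] rules out the parametric rate over *dense* vectors.

The following table compares sparsity conditions for oracle power, which is defined in Section 2.2.

| Dimension | Previously sufficient | Necessary and sufficient |
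|---|---|---|
| $p\asymp n$ | $o(\sqrt n/\log n)$, or $o(\sqrt{n/\log n})$ without efficiency | $o(\sqrt n)$ |
| $p\asymp n(\log n)^a$, $a>0$ | $o(\sqrt n/\log n)$ | $o(\sqrt n/\log\log n)$ |
| $p\ge n^{1+a}$, $a>0$ | $o(\sqrt n/\log p)$ | the same, as known from [7] |

## 2. New results

### 2.1 The test

Choose $0<\varepsilon\le1/2$ and a bias allowance $\Delta>0$. With constants $c_1,C_1$ specified in the proof, put
$$N=\lfloor\varepsilon^2n\rfloor,\qquad \ell=\log(ep/N),\qquad q=\lceil c_1N/\ell\rceil,\qquad K=2\sqrt\Lambda .$$
Let $(X_1,y_1)$ be the first $N$ observations and $(X_2,y_2)$ the rest, with noise vectors $w_1,w_2$. Set $A=X_1/\sqrt N$. Ties in minimizations are broken by minimum norm.

1. **Estimate the noise level** by the square-root Lasso [10]. Let $\check b$ minimize $\|y_1-Ab\|+\lambda_0\|b\|_1$, where $\lambda_0=8K\sqrt{(\log p)/N}$. Set
$$\hat\sigma=(1+\varepsilon)\|y_1-A\check b\|/\sqrt N .$$

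2. **Select many variables.** Let $\bar\sigma=2^{\lceil\log_2\hat\sigma\rceil}$ and $\lambda=C_1\bar\sigma\sqrt\ell$. Let $T$ be the support of
$$\hat b\in\arg\min_b\ \tfrac12\|y_1-Ab\|^2+\lambda\|b\|_1 .$$

3. **Balance exactly on $T$ and approximately elsewhere.** For a unit vector $u$, let $v(u)$ minimize $\|v\|$ subject to
$$(X_2^\top v-u)_T=0,\qquad \|X_2^\top v-u\|_\infty\le q^{-1/2}.\tag{1}$$
Set $\hat\gamma(u)=v(u)^\top y_2$.

4. **Project, as in [1].** Given unit vectors $u_1,\dots,u_k$, reject if
$$\inf_{\vartheta\in\Omega_0}\ \max_{i\le k}\ \frac{|\hat\gamma(u_i)-u_i^\top\vartheta|}{\hat\sigma\,\big(z_{\alpha/(2k)}\|v(u_i)\|+\Delta\big)}>1 .$$

We accept if $\hat\sigma=0$ or if (1) is infeasible. Steps 1–3 are convex programs. The test is therefore polynomial-time apart from the projection onto $\Omega_0$, which [1] also requires.

### 2.2 Statements

For deterministic directions, define the distance used in [1] and the oracle standard error:
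$$d=\inf_{\vartheta\in\Omega_0}\max_i|u_i^\top(\theta-\vartheta)|,\qquad \omega=\sigma\max_i\sqrt{u_i^\top\Sigma^{-1}u_i/n}.$$

**Theorem 1.** There are constants $c_0,c_1,C_1,C_2$, depending only on $\Lambda,\kappa$, with the following property. Suppose
$$s\log p\le c_0\varepsilon^2N,\qquad \Delta\ge C_2\,\frac{s\ell+\log n}{N}.\tag{2}$$
Then the following hold for every law in $\mathcal M(s)$, every $\Omega_0$, every $k$, and all unit vectors $u_1,\dots,u_k$.

**(i)** If $\theta\in\Omega_0$, the rejection probability is at most $\alpha+C/n$. This remains true if $k$ and the directions are functions of $(X,y_1)$.

**(ii)** For deterministic directions, suppose
$$x:=(1-\varepsilon)\frac{d-3\sigma\Delta}{\omega}-(1+2\varepsilon)z_{\alpha/(2k)}>0 .$$
Then the power is at least $1-2k\Phi(-x)-C/n$. If $\Omega_0$ is convex, it is at least $\Phi(x)-C/n$.

**Corollary 2.** Suppose $sL=o(\sqrt n)$, and take
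$$\varepsilon=\big((sL+\log n)/\sqrt n\big)^{1/4},\qquad \Delta=\varepsilon/\sqrt n .$$
The test has level $\alpha+O(1/n)$, and (ii) holds with
$$x=(1-o(1))\,d/\omega-(1+o(1))\,z_{\alpha/(2k)}-o(1),$$
uniformly in $\Omega_0$, $k$ and the directions.

*Proof.* We have $\varepsilon\to0$, $N\sim\varepsilon^2n$ and $s\log p\le\varepsilon^4\sqrt n\log n=o(\varepsilon^2N)$. Also $\ell=O(L\log(1/\varepsilon))$, so
$$(s\ell+\log n)/N=O\big(\varepsilon^2\log(1/\varepsilon)/\sqrt n\big)=o(\Delta).$$
Thus (2) holds eventually. Finally, $\sigma\Delta/\omega\le\varepsilon\sqrt\Lambda$. ∎

With a fixed $\varepsilon$ and $\Delta=\varepsilon/\sqrt n$, the test needs no knowledge of $s$ and is asymptotically valid whenever $sL=o(\sqrt n)$.

The sparsity condition cannot be improved, even for the hypothesis $\theta_1=0$. For this hypothesis put $\omega=\sigma\sqrt{(\Sigma^{-1})_{11}/n}$ and
$$\Pi(x)=\Phi(x-z_{\alpha/2})+\Phi(-x-z_{\alpha/2}).$$
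This is the power function in [1] for $k=1$, and the limiting power of the classical least-squares test. Consider possibly randomized tests $\psi_n$ whose size over $\mathcal M(s)\cap\{\theta_1=0\}$ is at most $\alpha+o(1)$. We say that they have:

- *oracle power* if $\mathbb E\psi_n\ge\Pi(|\theta_1|/\omega)-o(1)$ uniformly over $\mathcal M(s)$;
- *root-$n$ power* if, for some fixed $M$ and $\pi>\alpha$, we have $\mathbb E\psi_n\ge\pi-o(1)$ uniformly over laws in $\mathcal M(s)$ with $|\theta_1|\ge M\sigma/\sqrt n$.

**Theorem 3.** Let $p=p_n\ge n$ and $1\le s=s_n\le p$ be arbitrary sequences.

**(a)** Tests with oracle power exist if and only if $s\log(ep/n)=o(\sqrt n)$.

**(b)** Tests with root-$n$ power exist if and only if $s\log(ep/n)=O(\sqrt n)$.

Both impossibility statements already hold for Gaussian designs.

As in the main theorems of [1], the noise is Gaussian and the tuning constants depend on the design class. We have not optimized these constants.

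### 2.3 Ideas and credit

The usual bias bound for the debiased Lasso involves the Lasso's $\ell_1$ error, of order $\sigma s\sqrt{(\log p)/n}$. Exact balance on $T$ replaces this error by the mass of the *missed* coefficients. Our key estimate, Lemma 7, bounds that mass by roughly $\sigma s\sqrt{\ell/N}$, although the Lasso may select far more than $s$ variables. It compares the Lasso with a Lasso run on pure noise. The second new ingredient is a Wishart prior that proves Theorem 3(b) when $p\asymp n$.

Screening on a separate sample is used in [11], approximate balance in [12], and bias allowances in [7]. Lemmas 5 and 6 follow standard arguments; see [10], and [13] for small penalties. Lemma 8 uses the duality familiar from the Kashin and Garnaev–Gluskin width estimates. Lemma 9 is a version of the construction in [7].

## 3. Proof of Theorem 1

The theorem follows from this proposition.

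**Proposition 4.** Under the first condition in (2), there is an event $\mathcal G$, determined by $(X,y_1)$ and of probability at least $1-C/n$, on which the following hold. We have $\sigma\le\hat\sigma\le(1+2\varepsilon)\sigma$. Simultaneously for all unit vectors $u$, program (1) is feasible and
$$\|v(u)\|\le\frac{\sqrt{u^\top\Sigma^{-1}u}}{(1-\varepsilon)\sqrt n},\qquad
\big|\hat\gamma(u)-u^\top\theta-v(u)^\top w_2\big|\le C_2\sigma\,\frac{s\ell+\log n}{N}.\tag{3}$$

We choose $c_1$ first, then $C_1$, then $c_0$ sufficiently small and $C_2$ sufficiently large. By (2), a small $c_0$ ensures
$$\ell\le\log p,\qquad 36K^4s\le q\le2c_1N/\ell .$$
It also makes every failure probability of the form $e^{-c\varepsilon^2N}$ or $e^{-cN}$ below at most $1/n$.

### 3.1 Tools and the design event

If $w\sim N(0,\sigma^2I)$ and $f$ is $a$-Lipschitz, the Gaussian Poincaré and concentration inequalities give
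$$\operatorname{Var}f(w)\le a^2\sigma^2,\qquad \mathbb P\{f(w)>\mathbb Ef(w)+a\sigma t\}\le e^{-t^2/2}.\tag{4}$$

We also use the matrix deviation inequality [14]. Let $Z$ have $r$ independent isotropic rows of sub-Gaussian norm at most $\kappa$. For bounded $H\subset\mathbb R^p$ and standard Gaussian $g$, with probability at least $1-2e^{-t^2}$,
$$\sup_{h\in H}\big|\|Zh\|-\sqrt r\|h\|\big|\le C\Big(\mathbb E\sup_{h\in H}|g^\top h|+t\sup_{h\in H}\|h\|\Big).\tag{5}$$

Write $[\zeta]_m=\max_{|J|=m}\|\zeta_J\|$. The ratio $[\zeta]_m/\sqrt m$ is nonincreasing in $m$. Separating the $m$ largest entries of $\zeta$ gives
$$|\zeta^\top h|\le[\zeta]_m\big(\|h\|+\|h\|_1/\sqrt m\big).\tag{6}$$
If the $\zeta_j$ are centered Gaussian with variances at most one, Jensen's inequality gives
$$\exp\big(\mathbb E[\zeta]_m^2/(4m)\big)\le m^{-1}\sum_j\mathbb Ee^{\zeta_j^2/4}\le\sqrt2\,p/m .$$
Hence
$$\mathbb E[\zeta]_m\le2\sqrt{m\log(ep/m)}.\tag{7}$$

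Let $\mathcal C=\{h:\|h\|_1\le2\sqrt q\,\|h\|\}$. This cone contains all $4q$-sparse vectors. Take $H=\{\Sigma^{1/2}h:h\in\mathcal C,\ \|h\|=1\}$. By (6) and (7), the expectation in (5) is at most $6\sqrt{\Lambda q\log(ep/q)}$. Moreover,
$$q\log(ep/q)\le2c_1\big(2+\log(1/c_1)\big)N .$$
Choose $c_1$ small and apply (5) to $X_j\Sigma^{-1/2}$ with $t=c\sqrt N$. With probability at least $1-C/n$,
$$\big|\|X_jh\|-\sqrt{n_j}\,\|\Sigma^{1/2}h\|\big|\le\tfrac12\sqrt N\,\|\Sigma^{1/2}h\|\qquad(h\in\mathcal C,\ j=1,2),\tag{8}$$
where $n_1=N$ and $n_2=n-N$. Since $\sqrt{n-N}-\frac12\sqrt N\ge(1-\varepsilon)\sqrt n$, this implies, for $h\in\mathcal C$,
$$K^{-1}\|h\|\le\|Ah\|\le K\|h\|,\qquad \|X_2h\|\ge(1-\varepsilon)\sqrt n\,\|\Sigma^{1/2}h\|.\tag{9}$$

In Sections 3.2 and 3.3 we fix an $X$ satisfying (8).

### 3.2 The pilot sample

Put $S=\operatorname{supp}\theta$ and $\beta=\sqrt N\theta$, so that $y_1=A\beta+w_1$. Denote the columns of $A$ by $A_j$.

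**Lemma 5.** With probability at least $1-C/n$, we have $\sigma\le\hat\sigma\le(1+2\varepsilon)\sigma$.

*Proof.* Put $W=\|w_1\|$. Chi-squared and Gaussian tail bounds give, with the stated probability,
$$\big|W/(\sigma\sqrt N)-1\big|\le\varepsilon/8,\qquad \|A^\top w_1\|_\infty\le2K\sigma\sqrt{\log p}\le\lambda_0W/2 .$$
Let $h=\check b-\beta$ and $R=\|w_1-Ah\|$. Convexity of the norm and optimality of $\check b$ give
$$-\tfrac12\lambda_0\|h\|_1\le R-W\le\lambda_0\big(2\|h_S\|_1-\|h\|_1\big).$$
Thus $\|h\|_1\le4\sqrt s\|h\|$, and $h\in\mathcal C$. By (9) and (2),
$$|R-W|\le\lambda_0\|h\|_1\le4K\lambda_0\sqrt s\,\|Ah\|\le\tfrac{\varepsilon}{10}(R+W).$$
It follows that $|R/W-1|\le\varepsilon/4$, so $|R/(\sigma\sqrt N)-1|\le\varepsilon/2$. Multiplying by $1+\varepsilon$ proves the claim. ∎

On this event, $\bar\sigma$ is one of the two powers of $2$ in $[\sigma,4\sigma)$. By a union bound over these two values, it suffices to prove the next two lemmas for a *deterministic* $\lambda\in[C_1\sigma\sqrt\ell,\,4C_1\sigma\sqrt\ell]$.

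For the analysis only, introduce the pure-noise Lasso
$$b^0\in\arg\min_{b:\ b_S=0}\ \tfrac12\|w_1-Ab\|^2+\lambda\|b\|_1 .$$

**Lemma 6.** With probability at least $1-C/n$, both $\hat b$ and $b^0$ have fewer than $q$ nonzero entries.

*Proof.* Let $m=\lfloor q/(36K^4)\rfloor$. Then $m\ge s$, $m\asymp N/\ell$ and $\log(ep/m)\le C\ell$. By (9), the map $w\mapsto[A^\top w]_m$ is $K$-Lipschitz. For large $C_1$, inequalities (4) and (7) give
$$[A^\top w_1]_m\le\tfrac12\lambda\sqrt m\tag{10}$$
with probability at least $1-e^{-m\ell}\ge1-1/n$.

Let $h=\hat b-\beta$. The optimality conditions are $A^\top(w_1-Ah)\in\lambda\,\partial\|\hat b\|_1$. Take the inner product with $h$ and use (6) and (10):
$$\|Ah\|^2\le\tfrac\lambda2\big(\sqrt m\|h\|+\|h\|_1\big)+\lambda\big(2\sqrt s\|h\|-\|h\|_1\big).$$
Therefore
$$\|Ah\|^2+\tfrac\lambda2\|h\|_1\le\tfrac52\lambda\sqrt m\,\|h\| .$$
This shows that $h\in\mathcal C$, and then (9) gives $\|Ah\|\le\frac52K\lambda\sqrt m$.

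If the support of $\hat b$ contained a set $J$ of size $q$, we would have
$$\lambda\sqrt q=\|A_J^\top(w_1-Ah)\|\le\tfrac12\lambda\sqrt q+\tfrac52K^2\lambda\sqrt m .$$
This gives $q\le25K^4m$, a contradiction. The same argument applies to $b^0$, using the columns in $S^c$ and zero signal. ∎

**Lemma 7 (the missed coefficients).** With probability at least $1-C/n$,
$$\|\beta_{T^c}\|\le C\sigma\big(\sqrt{s\ell}+\sqrt{\log n}\big).$$

*Proof.* Let $\rho=w_1-Ab^0$ and
$$\mathcal Q=\{r:|A_j^\top r|\le\lambda\text{ for all }j\notin S\}.$$
The optimality conditions for $b^0$ give $\rho\in\mathcal Q$. They also give, for every $r\in\mathcal Q$,
$$\langle w_1-\rho,\ r-\rho\rangle=\langle b^0,A^\top r\rangle-\lambda\|b^0\|_1\le0 .$$
So $\rho$ is the Euclidean projection of $w_1$ onto $\mathcal Q$. Since $\mathcal Q$ is closed, convex and symmetric, $\rho$ is an odd, $1$-Lipschitz function of $w_1$.

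Each $A_j^\top\rho$ consequently has mean zero and, by (4), variance at most $K^2\sigma^2$. The function $\|A_S^\top\rho\|$ is $K$-Lipschitz in $w_1$. By (4) again, with probability at least $1-1/n$,
$$\|A_S^\top\rho\|\le K\sigma\big(\sqrt s+\sqrt{2\log n}\big).\tag{11}$$

Now set $\hat\rho=y_1-A\hat b$ and $h=\hat b-\beta-b^0$. Then $Ah=\rho-\hat\rho$, so
$$\|Ah\|^2=\sum_jh_j\big(A_j^\top\rho-A_j^\top\hat\rho\big).$$
For $j\notin S$ we have
$$h_j=\hat b_j-b^0_j,\qquad A_j^\top\hat\rho\in\lambda\,\partial|\hat b_j|,\qquad A_j^\top\rho\in\lambda\,\partial|b_j^0| .$$
These terms of the sum are nonpositive, by monotonicity of the subdifferential. Since $\|A^\top\hat\rho\|_\infty\le\lambda$, we obtain
$$\|Ah\|^2\le\|h\|\big(\|A_S^\top\rho\|+\lambda\sqrt s\big).$$
By Lemma 6, $h$ is $(2q+s)$-sparse and so belongs to $\mathcal C$. Thus
$$\|h\|\le K^2\big(\|A_S^\top\rho\|+\lambda\sqrt s\big).$$
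For $j\in S\setminus T$, both $\hat b_j$ and $b_j^0$ vanish, so $h_j=-\beta_j$. Hence $\|\beta_{T^c}\|\le\|h\|$, and (11) completes the proof. ∎

### 3.3 The weights

**Lemma 8.** If $|T|\le q$, then for every unit vector $u$, program (1) has a feasible point of norm at most
$$r:=\frac{\sqrt{u^\top\Sigma^{-1}u}}{(1-\varepsilon)\sqrt n}.$$

*Proof.* We must show that $u$ belongs to the compact convex set
$$\{X_2^\top v+\xi:\ \|v\|\le r,\ \xi_T=0,\ \|\xi\|_\infty\le q^{-1/2}\}.$$
By separation, it suffices to show that, for every $h$,
$$u^\top h\le r\|X_2h\|+q^{-1/2}\|h_{T^c}\|_1 .$$
If $\|h_{T^c}\|_1\ge\sqrt q\|h\|$, this follows from $u^\top h\le\|h\|$. Otherwise $h\in\mathcal C$, because $\|h_T\|_1\le\sqrt q\|h\|$. Then (9) gives
$$u^\top h\le\|\Sigma^{-1/2}u\|\,\|\Sigma^{1/2}h\|\le r\|X_2h\| .\qquad ∎$$

*Proof of Proposition 4.* Let $\mathcal G$ be the intersection of (8) and the events of Lemmas 5–7, taken for both possible values of $\lambda$. Lemma 8 gives feasibility and the first bound in (3). For the second, we have
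$$\hat\gamma(u)-u^\top\theta-v(u)^\top w_2=(X_2^\top v(u)-u)^\top\theta .$$
By (1) and Lemma 7, its absolute value is at most
$$\frac{\|\theta_{T^c}\|_1}{\sqrt q}\le\sqrt{\frac{s}{qN}}\,\|\beta_{T^c}\|\le C\sigma\,\frac{s\ell+\sqrt{s\ell\log n}}N\le C_2\sigma\,\frac{s\ell+\log n}N .\qquad ∎$$

### 3.4 Level and power

Condition on $(X,y_1)$ and work on $\mathcal G$. Write $v_i=v(u_i)$, $z=z_{\alpha/(2k)}$ and $\zeta_i=v_i^\top w_2$. The vector $\zeta$ is centered Gaussian, with $\operatorname{Var}\zeta_i=\sigma^2\|v_i\|^2$. By (2) and (3),
$$|\hat\gamma(u_i)-u_i^\top\theta-\zeta_i|\le\sigma\Delta .$$
If $\theta\in\Omega_0$, rejection therefore requires $|\zeta_i|>z\sigma\|v_i\|$ for some $i$. This has conditional probability at most $\alpha$, which proves (i).

For (ii), put $\omega'=\omega/(1-\varepsilon)$, so that $\sigma\|v_i\|\le\omega'$. Every denominator in Step 4 is at most
$$(1+2\varepsilon)z\omega'+2\sigma\Delta=d-\sigma\Delta-\omega'x .$$
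For every $\vartheta\in\Omega_0$, the largest numerator is at least $d-\sigma\Delta-\|\zeta\|_\infty$. The test thus rejects whenever $\|\zeta\|_\infty<\omega'x$. This has probability at least $1-2k\Phi(-x)$.

Suppose now that $\Omega_0$ is convex. The convex set $\{(u_i^\top(\theta-\vartheta))_{i\le k}:\vartheta\in\Omega_0\}$ is disjoint from $(-d,d)^k$. By separation, some $a$ with $\|a\|_1=1$ satisfies
$$\sum_ia_iu_i^\top(\theta-\vartheta)\ge d\qquad\text{for all }\vartheta\in\Omega_0 .$$
The largest numerator is then at least $d-\sigma\Delta+a^\top\zeta$. Since $a^\top\zeta$ has standard deviation at most $\omega'$, the test rejects with conditional probability at least $\Phi(x)$. ∎

*Remark.* The power bound stated in [1] has a factor $k$ in place of $2k$. For nonconvex sets, projection tests need the factor $2$. For example, if $k=1$, $u_1=e_1$, $\theta=0$ and $\Omega_0=\{|\vartheta_1|\ge d\}$, an estimation error of either sign can prevent rejection.

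## 4. Proof of Theorem 3

Throughout this section, $z=z_{\alpha/2}$.

### 4.1 Sufficiency

Take $k=1$, $u_1=e_1$ and $v=v(e_1)$.

For (a), use the tuning of Corollary 2. On $\mathcal G$, (1) gives $v^\top X_2e_1\ge1/2$, and (8) gives $\|X_2e_1\|\le C\sqrt n$. Hence $\Delta/\|v\|\le C\varepsilon$. The test therefore rejects whenever
$$|\theta_1+v^\top w_2|>\sigma\|v\|\big((1+2\varepsilon)z+C\varepsilon\big).$$
Since $\sigma\|v\|\le\omega/(1-\varepsilon)$ and $\varepsilon\to0$, the power is at least $\Pi(|\theta_1|/\omega)-o(1)$, uniformly.

For (b), take $\varepsilon=1/2$ and the smallest $\Delta$ allowed by (2). Then $s\log p=O(\sqrt n\log n)=o(N)$ and $\Delta=O(n^{-1/2})$. Theorem 1 gives any prescribed power below one when $M$ is large enough.

### 4.2 A sparse mixture of null laws

Let $P_t$ be the law of the sample with Gaussian design, $\Sigma=I$, $\sigma=1$ and $\theta=te_1$. Put $m=\min(s,\lfloor\sqrt n\rfloor)$.

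**Lemma 9.** For $0<t\le\min\{1/4,(1-1/\Lambda)^2\}$, there is a mixture $Q_t$ of null laws in $\mathcal M(s)$ such that $(Xe_1,y)$ has the same law under $Q_t$ and $P_t$, and
$$1+\chi^2(Q_t,P_t)\le\exp\big(2e^{\,1-L+4nt/m}\big).\tag{12}$$

*Proof.* Choose $J\subset\{2,\dots,p\}$ uniformly among sets of size $m$, and let $\delta=\sqrt{t/m}\,\mathbf 1_J$. Given $J$, generate independent observations $(x,y)$, with $x=(x_1,x_{-1})$, by
$$x_{-1}\sim N(0,I),\qquad x_1=\delta^\top x_{-1}+\nu_1,\qquad y=\delta^\top x_{-1}+\nu_2 .$$
Here $\nu_1,\nu_2$ are independent centered Gaussians, independent of $x_{-1}$, with variances $1-t$ and $1-t+t^2$. The regression vector is $(0,\delta)$, and the design eigenvalues are $1$ and $1\pm\sqrt t$. This is therefore a null law in $\mathcal M(s)$. As under $P_t$, the covariance of $(x_1,y)$ is
$$B=\begin{pmatrix}1&t\\t&1+t^2\end{pmatrix}.$$

Let $a=\mathbf 1^\top B^{-1}\mathbf 1=1+(1-t)^2\le2$, and let $g=\mathbf 1^\top B^{-1}(x_1,y)^\top/\sqrt a$, a standard normal variable. Given $(x_1,y)$, the vector $x_{-1}$ has law $N(\sqrt a\,g\delta,\ I-a\delta\delta^\top)$. By Mehler's formula, the likelihood ratio of one observation with respect to $P_t$ is
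$$\sum_{j\ge0}(at)^{j/2}H_j(g)\,H_j(\delta^\top x_{-1}/\sqrt t),$$
where the $H_j$ are the orthonormal Hermite polynomials. For two sets $J,J'$, the inner product of these ratios is
$$\sum_{j\ge0}(a\,\delta^\top\delta')^j=(1-a\,\delta^\top\delta')^{-1}\le\exp(4t|J\cap J'|/m).$$
The moment generating function of a hypergeometric variable is at most that of the corresponding binomial [15, Theorem 4]. Therefore
$$1+\chi^2(Q_t,P_t)\le\mathbb Ee^{4nt|J\cap J'|/m}\le\exp\Big(\frac{m^2}{p-1}\,e^{4nt/m}\Big).$$
Finally, $m^2/(p-1)\le2n/p=2e^{1-L}$. ∎

### 4.3 Necessity in (a)

Suppose $\psi_n$ has oracle power. We first show that it agrees asymptotically with the classical test under $P_0$. Put
$$Z=(Xe_1)^\top y/\sqrt n,\qquad V=\|Xe_1\|^2/n,\qquad \psi_n^*=\mathbf 1\{|Z|>z\}.$$
For fixed $\nu$, the likelihood ratio $dP_{\nu/\sqrt n}/dP_0$ equals $e^{\nu Z-\nu^2V/2}$. Under $P_{\nu/\sqrt n}$ we have $V\to1$ in probability and $Z\Rightarrow N(\nu,1)$. In particular, $P_{\nu/\sqrt n}$ is contiguous to $P_0$ by Le Cam's first lemma.

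The test $\psi_n^*$ has limiting rejection probability $\alpha$ under $P_0$ and $\Pi(1)$ under $P_{\pm1/\sqrt n}$. The level and power assumptions on $\psi_n$ therefore give
$$\mathbb E_{P_0}\Big[(\psi_n^*-\psi_n)\,e^{-V/2}(\cosh Z-\cosh z)\Big]\le o(1).$$
The integrand equals $|\psi_n^*-\psi_n|\,e^{-V/2}|\cosh Z-\cosh z|$. The factor multiplying $|\psi_n^*-\psi_n|$ converges in law to an almost surely positive variable. Hence
$$\mathbb E_{P_0}|\psi_n^*-\psi_n|\to0 .\tag{13}$$

Now suppose $sL\ne o(\sqrt n)$. Along a subsequence, $mL\ge4\nu\sqrt n$ for some fixed $\nu>0$. With $t=\nu/\sqrt n$, (12) shows that $\chi^2(Q_t,P_t)$ is bounded. So $Q_t$ is contiguous to $P_t$, and hence to $P_0$. The test $\psi_n^*$ depends only on $(Xe_1,y)$. By (13) and Lemma 9,
$$\mathbb E_{Q_t}\psi_n=\mathbb E_{Q_t}\psi_n^*+o(1)=\mathbb E_{P_t}\psi_n^*+o(1)\longrightarrow\Pi(\nu)>\alpha .$$
Since $Q_t$ is a mixture of null laws, this contradicts the level assumption. ∎

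### 4.4 Necessity in (b)

Suppose $sL/\sqrt n\to\infty$ along a subsequence, and fix $M>0$. After passing to a further subsequence, either $L\to\infty$ or $s/\sqrt n\to\infty$.

In the first case, $mL/\sqrt n\to\infty$. With $t=M/\sqrt n$ we have $4nt/m=o(L)$, so (12) gives $\chi^2(Q_t,P_t)\to0$. The power at $P_t$ is then at most $\alpha+o(1)$.

The second case is covered by the following proposition.

**Proposition 10.** Suppose $p\ge n$ and $s/\sqrt n\to\infty$. For every fixed $M>0$, every test of size at most $\alpha+o(1)$ has worst-case power at most $\alpha+o(1)$ over the laws in $\mathcal M(s)$ with $\sigma=1$ and $\theta_1\ge M/\sqrt n$.

*Proof.* We may assume $p=n$, by appending independent standard Gaussian covariates with zero coefficients.

We use two classical facts about matrices with independent standard Gaussian entries [16].

- For fixed $a\ge1$, the singular values of an $an\times n$ matrix, divided by $\sqrt n$, lie within $o_P(1)$ of $[\sqrt a-1,\sqrt a+1]$.
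- For $a=1$, their empirical distribution converges to the density $\pi^{-1}\sqrt{4-x^2}$ on $[0,2]$.

**Step 1: a prior on the covariance.** Fix a large integer $D=D(\Lambda)$. Let $G\in\mathbb R^{Dn\times n}$ and $X\in\mathbb R^{n\times n}$ have joint density proportional to
$$\exp\Big(-\tfrac12\|G\|_F^2-\tfrac1{2Dn}\|GX^\top\|_F^2\Big).$$
In this proof, $A=X/\sqrt n$. The density has three properties.

- Given $G$, the rows of $X$ are i.i.d. $N(0,\Sigma)$, where $\Sigma^{-1}=G^\top G/(Dn)$.
- Given $X$, the rows of $G$ are i.i.d. $N(0,R)$, where $R=(I+A^\top A/D)^{-1}$.
- The marginal density of $G$ is proportional to $\det(G^\top G)^{-n/2}e^{-\|G\|_F^2/2}$. By the Wishart density formula, it is integrable, and $G^\top G$ is standard Wishart with $(D-1)n$ degrees of freedom.

For large $D$, it follows that, with probability tending to one,
$$\Lambda^{-1}I\preceq\Sigma\preceq\Lambda I,\qquad \|A\|\le C_A:=3\sqrt\Lambda .\tag{14}$$

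Fix an integer $r\ge1$ and put $\varrho=(R^r)_{11}$. The law of $X$ is invariant under right multiplication by orthogonal matrices. So $\varrho-n^{-1}\operatorname{tr}R^r$ has the same law as $o^\top R^ro-n^{-1}\operatorname{tr}R^r$, where $o$ is an independent uniform unit vector. As $0\preceq R^r\preceq I$, this variable has mean zero and variance at most $2/n$.

On (14), the ordered singular values of $A$ are within a factor $\sqrt\Lambda$ of those of $X\Sigma^{-1/2}/\sqrt n$, and $X\Sigma^{-1/2}$ is a standard Gaussian matrix. Up to $o_P(1)$, the quantity $n^{-1}\operatorname{tr}R^r$ therefore lies between the two integrals
$$\frac1\pi\int_0^2\big(1+\Lambda^{\pm1}x^2/D\big)^{-r}\sqrt{4-x^2}\,dx .$$
Both are of order $r^{-1/2}$. Hence there are constants $c_3,C_3$, depending only on $\Lambda$, such that
$$\mathbb P\big\{c_3r^{-1/2}\le\varrho\le C_3r^{-1/2}\big\}\to1 .\tag{15}$$

**Step 2: a prior on the coefficients.** Take $r$ disjoint blocks of rows of $G$, each of size $n_0=\lfloor Dn/r\rfloor$. Let $W_j$ be the average of $gg^\top$ over the rows $g$ in block $j$. Define
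$$\beta=\tau\,W_r\cdots W_1e_1,\qquad \tau=(M+1)\sqrt r/c_3 .$$
This vector is a function of $G$ alone. Given $X$, the $W_j$ are independent with mean $R$, so
$$\bar\beta:=\mathbb E[\beta\mid X]=\tau R^re_1 .$$
For a fixed vector $\xi$,
$$\operatorname{Cov}(W_j\xi\mid X)=\frac{(\xi^\top R\xi)R+R\xi\xi^\top R}{n_0}\preceq\frac{2\|\xi\|^2}{n_0}I .$$
Put $\xi_j=W_j\cdots W_1e_1$ and $\xi_0=e_1$. Conditionally on $X$, we obtain
$$\mathbb E\|\xi_j\|^2\le\Big(1+\frac{2n}{n_0}\Big)\mathbb E\|\xi_{j-1}\|^2,\qquad
\|\operatorname{Cov}\xi_j\|\le\|\operatorname{Cov}\xi_{j-1}\|+\frac{2\,\mathbb E\|\xi_{j-1}\|^2}{n_0}.$$
Below, $C_*$ denotes constants depending only on $r,M,\Lambda$. By induction,
$$\mathbb E[\|\beta\|^2\mid X]\le C_*,\qquad \|\operatorname{Cov}(\beta\mid X)\|\le C_*/n .\tag{16}$$
In particular, $\beta_1=\tau\varrho+o_P(1)\ge M+1-o_P(1)$.

On the other hand, $A^\top A=D(R^{-1}-I)$, and $x^{r-1}(1-x)\le1/r$ for $x\in[0,1]$. On the event in (15),
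$$\|A\bar\beta\|^2=\tau^2D\,e_1^\top R^{2r-1}(I-R)e_1\le\frac{\tau^2D\varrho}{r}\le\frac{C(M+1)^2}{\sqrt r}.\tag{17}$$
Thus $\beta_1$ is large, while the conditional mean of the signal is small.

**Step 3: making the coefficients sparse.** Let $a=(\sqrt n/s)^{1/2}$, so that $a\to0$. Round each $\beta_j$ independently to one of the two neighboring multiples of $a$, preserving its mean. Call the result $\tilde\beta$. Given $\beta$, the errors $E_j=\tilde\beta_j-\beta_j$ are independent and centered, and
$$|E_j|\le a,\qquad \mathbb EE_j^2\le a|\beta_j|,\qquad \mathbb P(\tilde\beta_j\ne0)\le|\beta_j|/a .$$
By (16), $\mathbb E\|\tilde\beta\|_0\le C_*\sqrt n/a=C_*as=o(s)$.

Set $\theta=\tilde\beta/\sqrt n$, and let $w\sim N(0,I)$ be independent of everything else. Given $(G,\tilde\beta)$, the pair $(X,A\tilde\beta+w)$ follows the Gaussian regression model with parameters $(\Sigma,\theta,1)$. With prior probability tending to one, this law belongs to $\mathcal M(s)$ and has $\theta_1\ge M/\sqrt n$. Likewise, $(X,w)$ is a mixture of null laws in $\mathcal M(s)$, up to prior mass $o(1)$.

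It remains to bound the total variation distance between these two pairs.

**Step 4: the rounding is undetectable.** Condition on $(G,X)$ with $\|A\|\le C_A$. We can write $w=A\zeta/C_A+w'$, where $\zeta\sim N(0,I)$ and $w'\sim N(0,I-AA^\top/C_A^2)$ are independent. By data processing, the $\chi^2$ divergence of $A\tilde\beta+w$ from $A\beta+w$ is at most that of $C_AE+\zeta$ from $\zeta$.

Let $E'$ be an independent copy of $E$. Using $e^x\le1+x+x^2$ for $|x|\le1$, we get, for large $n$,
$$1+\chi^2\le\prod_j\mathbb Ee^{C_A^2E_jE_j'}\le\prod_j\big(1+C_A^4(\mathbb EE_j^2)^2\big)\le\exp\big(C_A^4a^2\|\beta\|^2\big).$$
The right side tends to one in probability. Hence
$$\mathrm{TV}\big((X,A\tilde\beta+w),\ (X,A\beta+w)\big)\to0 .\tag{18}$$

**Step 5: the fluctuation of $\beta$ is undetectable.** Now condition only on $X$, with $\|A\|\le C_A$. Let $\eta=A(\beta-\bar\beta)$, and let $\eta'$ be an independent copy. By (16),
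$$\mathbb E\|\eta\|^2\le C_*,\qquad \mathbb E\langle\eta,\eta'\rangle^2=\|\operatorname{Cov}\eta\|_F^2\le C_*/n .$$
The likelihood ratio of $\eta+w$ with respect to $w$ is $F(w)=\mathbb E_\eta e^{\langle\eta,w\rangle-\|\eta\|^2/2}$. Let $F_B$ be the same expectation restricted to $\|\eta\|\le B$. Then
$$\mathbb E(F-F_B)=1-\mathbb EF_B\le C_*/B^2,$$
and
$$\operatorname{Var}F_B=\mathbb E\Big[\big(e^{\langle\eta,\eta'\rangle}-1\big)\mathbf 1\{\|\eta\|,\|\eta'\|\le B\}\Big]\le e^{B^2}\sqrt{C_*/n}.$$
Therefore $\mathbb E|F-1|\le2C_*/B^2+(\operatorname{Var}F_B)^{1/2}$. Let $n\to\infty$ and then $B\to\infty$ to obtain
$$\mathrm{TV}\big((X,A\beta+w),\ (X,A\bar\beta+w)\big)\to0 .\tag{19}$$

**Step 6: conclusion.** We have $\mathrm{TV}(N(\mu,I),N(0,I))\le\|\mu\|/2$. Combining (17)–(19),
$$\limsup_{n\to\infty}\ \mathrm{TV}\big((X,A\tilde\beta+w),\ (X,w)\big)\le C(M+1)\,r^{-1/4},$$
where $C$ does not depend on $r$. By Step 3, the limit superior of the worst-case power is at most $\alpha+C(M+1)r^{-1/4}$. Since $r$ is arbitrary, this proves the proposition and completes the proof of Theorem 3. ∎
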